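\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\tran}{\mathsf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gls}{\mathrm{GLS}}
\newcommand{\ml}{\mathrm{ML}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\title{Optimal estimation in linear time for crossed random effects
models with random slopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossed random effects models with random slopes are fitted to large and
unevenly observed tables, where maximum likelihood can cost $N^{3/2}$ or more
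for $N$ observations. Ghandwani, Ghosh, Hastie and Owen gave an $O(N)$ moment
estimator, with a consistency theorem for diagonal covariance matrices. We give
a randomized $O(N)$ estimator that allows unstructured covariance matrices and
attains the minimax rate for every linear function of the covariance parameters,
on every design. In particular, it is consistent whenever any estimator is. If
the covariance matrices are nonsingular and their Fisher information diverges,
a second step reproduces the maximum likelihood estimate to within any fixed
fraction of a standard error, still at cost $O(N)$. No balance, connectivity or
random missingness is assumed. We also obtain explicit limiting variances for
the covariance estimates in sparse designs.
\end{abstract}

\section{Introduction}\label{sec.intro}
A retailer or streaming service with $R$ clients and $C$ items typically
observes only $N\ll RC$ ratings. The pattern of observations is not under the
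analyst's control. Some clients rate once and others thousands of times, and
the table may split into communities that barely overlap. We would therefore
like a method whose speed and accuracy are guaranteed for every pattern.

Suppose that observation $t\in\{1,\dots,N\}$ comes from client $i(t)$ and item
$j(t)$, and that every client and item appears at least once. The crossed
random effects model with random slopes is
\begin{equation}\label{eq:model}
y_t=x_t^\tran\beta+x_{a,t}^\tran a_{i(t)}+x_{b,t}^\tran b_{j(t)}+\varepsilon_t,
\qquad\text{or}\qquad Y=X\beta+Zu+\varepsilon ,
\end{equation}
where $u$ stacks the random effects and $X\in\mathbb R^{N\times p}$ has rank $p$.
The $a_i\in\mathbb R^{p_a}$, $b_j\in\mathbb R^{p_b}$ and $\varepsilon_t$ are
independent, with mean zero and covariances $\Sigma_a$, $\Sigma_b$ and $\sigma^2$.
We assume that
\begin{equation}\label{eq:moments}
\E|a_i|^4,\ \E|b_j|^4,\ \E\varepsilon_t^4\le L ,
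\end{equation}
and speak of the \emph{Gaussian model} when they are normal. The \emph{design}
consists of the indices $i(t),j(t)$ and the covariates. We condition on it
throughout.

\citet{GGHO} proposed two ways to fit \eqref{eq:model} at scale. The first
combines a method of moments with backfitting. Their Theorem~4 states that the
moment estimates are consistent when $\Sigma_a$ and $\Sigma_b$ are diagonal, the
covariates have bounded fourth moments, and ordinary least squares is
consistent. It gives no rate. The second is a variational EM algorithm for
unstructured covariances, whose consistency is supported by simulation.
Backfitting and variational EM cost $O(N)$ per iteration, and no bound on the
number of iterations is proved.

More is known for random intercepts. \citet{GO17,GO20} give $O(N)$ moment
estimators that are not fully efficient. Iteration bounds are available for
backfitting \citep{GHO}, collapsed Gibbs sampling \citep{PRZ,GZ}, variational
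inference \citep{GPZ} and conjugate gradients \citep{PPZ}. They rely on balance,
a random model for the design, or spectral conditions. \citet{KS} approximate
the likelihood by Krylov methods and stochastic trace estimates, with accuracy
governed by the spectrum of a preconditioned matrix.

On the statistical side, \citet{J96} gave general conditions for asymptotic
normality of REML estimates of variance components, and \citet{EB} give uniform
normal approximations for the score. Explicit limits for crossed models are due
to \citet{LSW} for balanced random intercepts and to \citet{JWG} for random
slopes. The last paper requires $R\asymp C$ and a diverging number of
observations in every cell, and leaves sparse designs open.

To describe our results, write $\theta=(\Sigma_a,\Sigma_b,\sigma^2)$ and
$\theta_0=(I,I,1)$. We suppose that $\theta$ lies in a known $d$-dimensional
linear space $\cT\ni\theta_0$ of triples $h=(h_a,h_b,h_e)$ with $h_a,h_b$
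symmetric. Unstructured and diagonal covariances are both covered. We give
$\cT$ the inner product with norm $|h|^2=\|h_a\|_F^2+\|h_b\|_F^2+h_e^2$, and use
the positive semidefinite order $\preceq$ componentwise. Then
$\cov(Y)=V(\theta)$, where
\[
V(h)=ZG(h)Z^\tran+h_eI,\qquad G(h)=\operatorname{diag}(I_R\otimes h_a,\,I_C\otimes h_b).
\]
The map $V$ is linear and order preserving. In the Gaussian model the Fisher
information for $\beta$ is $\Omega(\theta)=X^\tran V(\theta)^{-1}X$, and that for
$\theta$ is given by
\[
\ip{h}{\cI(\theta)h'}=\tfrac12\tr\{V(\theta)^{-1}V(h)V(\theta)^{-1}V(h')\}.
\]
The design enters our error bounds only through these matrices. Put
\[
J_0=\cI(\theta_0)+I,\qquad \lambda=\lambda_{\min}(J_0)\ge1 .
\]
\begin{itemize}
\item Our first estimator costs $O(N)$. For every design and every $c\in\cT$,
it estimates $\ip c\theta$ with mean squared error $O(\ip{c}{J_0^{-1}c})$, and no
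estimator has a better order (Theorem~\ref{thm:mom}). Singular covariance
matrices and non-Gaussian effects are allowed.
\item Our second estimator costs $O(N\delta^{-1}\log(1/\delta))$. For nonsingular
$\theta$, its squared distance from the maximum likelihood estimate of
$(\beta,\theta)$, in units of standard errors, is $O_P(\delta+\lambda^{-1/3})$
(Theorem~\ref{thm:mle}).
\end{itemize}

\begin{remark}\label{rem:conv}
The dimensions $p,p_a,p_b$ are fixed. Cost is the expected number of arithmetic
operations, memory accesses and random draws. In statements about cost, and
only there, we assume that $\sum_t(|x_{a,t}|^2+|x_{b,t}|^2)=O(N)$, as holds for
standardized covariates. We write $\|h\|_A^2=\ip h{Ah}$, and use $\|\cdot\|$ and
$\|\cdot\|_F$ for the operator and Frobenius norms. The letter $K$ denotes a
constant that may change from line to line but never depends on the design.
\end{remark}

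\subsection{Paper Outline}
\begin{itemize}
\item Section~\ref{sec.gls} treats fixed effects and prediction for known $\theta$.
\item Section~\ref{sec.mom} constructs the moment estimator and states its optimality.
\item Section~\ref{sec.mle} adds the second step and compares it with maximum likelihood.
\item Section~\ref{sec.results} gives explicit variances for sparse designs, and
designs on which backfitting and variational EM fail. The longer proofs are in
Appendix~\ref{sec.proofs}.
\end{itemize}

\section{Estimation of $\beta$ for given covariance parameters}\label{sec.gls}
Fix a working value $\vartheta=(\Sigma_a,\Sigma_b,\sigma^2)\succeq0$ with
$\sigma^2>0$, and let $V=V(\vartheta)$. The condition number of $V$ can grow with
$N$. However, $V\succeq\sigma^2I$, and
\[
\tau=\tr V/\sigma^2
\]
is of order $N$ for every design. This is the quantity that controls the
randomized Gauss--Seidel method of \citet{LL}.

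\subsection{Updating one observation at a time}
To solve $Vw=r$, start from $w_0=0$. At each step, independently draw an index
$t$ with probability $V_{tt}/\tr V$ and set
\begin{equation}\label{eq:gs}
w_{s+1}=w_s+\frac{(r-Vw_s)_t}{V_{tt}}\,e_t ,
\end{equation}
where $e_t$ is the $t$th coordinate vector. The matrix $V$ is never formed.
We store
\[
\bar a_i=\Sigma_a\sum_{t:\,i(t)=i}x_{a,t}(w)_t,\qquad
\bar b_j=\Sigma_b\sum_{t:\,j(t)=j}x_{b,t}(w)_t ,
\]
so that $(Vw)_t=\sigma^2(w)_t+x_{a,t}^\tran\bar a_{i(t)}+x_{b,t}^\tran\bar b_{j(t)}$.
A step changes one $\bar a_i$ and one $\bar b_j$. It therefore costs $O(1)$, once
an alias table for the draws has been built at cost $O(N)$. In this form
\eqref{eq:gs} is stochastic dual coordinate ascent \citep{SZ} for the penalized
least squares problem that backfitting solves.

Given a tolerance $\delta\in(0,1/2]$, let $T=\lceil2\tau\log(1/\delta)\rceil$ and
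$n=\lceil\tau\rceil$, and return
\[
Mr=\frac1n\sum_{s=T}^{T+n-1}w_s .
\]
The increment $w_s-w_{s-1}$ enters this average with weight
$\min\{1,(T+n-s)/n\}$, so the total cost is $O(N\log(1/\delta))$. The random
matrix $M$ depends on the indices drawn but not on $r$. Its error matrix is
\[
\Phi=I-V^{1/2}MV^{1/2}.
\]

\begin{lemma}\label{lem:solver}
We have $\|\Phi\|\le1$, and the following hold.
\begin{enumerate}
\item[(a)] For any fixed matrix $B$ and any $b>0$ with $b\ge\|B\|$,
\[\E\exp\{(\|\Phi^\tran B\|_F^2-\delta\|B\|_F^2)/b^2\}\le1 .\]
\item[(b)] For any fixed $r$, $\ \E|r-VMr|^2\le\delta^2\sigma^2\,r^\tran V^{-1}r$.
\item[(c)] $\E\{(I-VM)V(I-VM)^\tran\}\preceq9\delta^2\sigma^2I$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app.solver}. The underlying contraction is that
of \citet{LL}, and (b) is the duality gap argument of \citet{SZ}. Part (c) uses
iterate averaging in the manner of \citet{PJ}. Part (a) will let us keep
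$\delta$ fixed as $N$ grows.

\subsection{Fixed effects and prediction}
We apply the solver to $X$ and not to $Y$, so that numerical error causes no
bias. Compute $W=MX$ and test the $p\times p$ inequality
\begin{equation}\label{eq:test}
(X-VW)^\tran(X-VW)\preceq\delta\sigma^2\,W^\tran VW .
\end{equation}
Repeat with fresh draws until it holds. With an independent copy $M'$ of $M$, set
\begin{equation}\label{eq:beta}
\tilde\beta=(W^\tran X)^{-1}W^\tran Y,\qquad
\tilde u=G(\vartheta)Z^\tran M'(Y-X\tilde\beta).
\end{equation}

\begin{theorem}\label{thm:gls}
Let $\delta\le1/(8p)$. For every design, \eqref{eq:beta} is well defined and
costs $O(N\log(1/\delta))$. If $\vartheta=\theta$, then:
\begin{enumerate}
\item[(a)] Given $W$, the estimate $\tilde\beta$ is unbiased and
$\cov(\tilde\beta\mid W)\preceq(1-\delta)^{-1}\cov(\hat\beta_\gls)$.
\item[(b)] For all vectors $c_0$ and $c_1$, the mean squared error of
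$c_0^\tran\tilde\beta+c_1^\tran\tilde u$ for $c_0^\tran\beta+c_1^\tran u$ is at
most $1+4\delta$ times that of the best linear unbiased predictor (BLUP).
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app.gls}.

\section{Estimation of covariance parameters by simulated moments}\label{sec.mom}
\subsection{The moment equations}
The quadratic forms $r^\tran V^{-1}V(h)V^{-1}r$ in the residuals underlie MINQUE
\citep{Rao} and the scoring method of \citet{And}. We replace $V^{-1}$ by $M$
and estimate the expectations of the resulting forms by simulation, as in the
method of simulated moments \citep{McF}. Randomized moment estimators of
variance components are also used in genetics \citep{WS}. The same $M$ is
applied to the real and the simulated data, so $M$ need not be very accurate.

Fix a working value $\vartheta\succ0$ in $\cT$, an integer $m\ge1$, and a tolerance
\[
\delta\le\delta_0:=1/(144d+8p).
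\]
Draw one matrix $M$, and define $q(r)\in\cT$ by
\[
\ip h{q(r)}=\tfrac12(Mr)^\tran V(h)(Mr),\qquad h\in\cT .
\]
If $r$ is independent of $M$, with mean zero and covariance $V(h')$, then
$\E\{q(r)\mid M\}=Hh'$, where
\[
\ip h{Hh'}=\tfrac12\tr\{M^\tran V(h)MV(h')\}.
\]
Let $f_1,\dots,f_d$ be an orthonormal basis of $\cT$. Since
$\theta_0\pm f_k\succeq0$, we can simulate \eqref{eq:model} at these values at
cost $O(N)$. The estimator has four steps, which use independent random draws.
\begin{enumerate}
\item Draw $y_k^\pm\sim\mathcal N(0,V(\theta_0\pm f_k))$, and define the linear
map $\hat H$ by $\hat Hf_k=\{q(y_k^+)-q(y_k^-)\}/2$.
\item Let $\hat J=\hat H+\mu I$, where $\mu\ge1$ is the smallest value for which
$\ip h{\hat Jh}\ge|h|^2$ for all $h$.
\item Let $\bar q$ be the average of $q$ over $m$ draws from
$\mathcal N(0,V(\vartheta))$.
\item Compute $\tilde\beta$ from \eqref{eq:beta}, and return
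\begin{equation}\label{eq:mom}
\tilde\theta=\vartheta+\hat J^{-1}\{q(Y-X\tilde\beta)-\bar q\}.
\end{equation}
\end{enumerate}
The cost is $O(Nm\log(1/\delta))$.

\subsection{Optimality for every design}
For nonzero $c\in\cT$, let $v(c)=\ip c{J_0^{-1}c}$.

\begin{theorem}\label{thm:mom}
Take $\vartheta=\theta_0$, $\delta=\delta_0$ and $m=1$, so that $\tilde\theta$
costs $O(N)$. The following hold for every design.
\begin{enumerate}
\item[(a)] There is a $K$, depending only on the dimensions and on $L$, such
that for all $\beta$ and all distributions satisfying \eqref{eq:moments},
\[
\E\|\tilde\theta-\theta\|_{J_0}^2\le K .
\]
In particular, $\E\ip c{\tilde\theta-\theta}^2\le Kv(c)$ for every $c$.
\item[(b)] Let $\mathcal B$ be a closed ball of positive radius in $\cT$ whose
elements are positive definite. There is a $\gamma>0$, depending only on
$\mathcal B$, such that in the Gaussian model, even with $\beta$ known, every $c$
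and every estimator $\hat\psi$ satisfy
\[
\frac1{\operatorname{vol}\mathcal B}\int_{\mathcal B}
\Prob_\theta\bigl\{|\hat\psi-\ip c\theta|\ge\gamma\sqrt{v(c)}\bigr\}\,d\theta
\ \ge\ 2^{-d-2}.
\]
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app.mom}. Thus $v(c)$ is the order of the minimax
mean squared error, whatever computation is allowed.

\begin{corollary}\label{cor:iff}
For any sequence of designs and any $c$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some estimator of $\ip c\theta$ is consistent in the Gaussian model at
each $\theta$ in a nonempty open set.
\item[(ii)] $v(c)\to0$.
\item[(iii)] $\ip c{\tilde\theta}\to\ip c\theta$ in mean square, for every
$\theta\succeq0$ and all distributions with bounded fourth moments.
\end{enumerate}
The whole of $\theta$ can be estimated consistently if and only if
$\lambda\to\infty$.
\end{corollary}
\begin{proof}
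Part (a) shows that (ii) implies (iii), which implies (i). Suppose that (i)
holds, and take $\mathcal B$ inside the open set. If $v(c)$ were bounded away from
zero along a subsequence, the integral in (b) would tend to zero along it by
dominated convergence, a contradiction. The last claim follows from
$\sum_kv(f_k)=\tr J_0^{-1}$.
\end{proof}

\begin{remark}
Corollary~\ref{cor:iff} removes from Theorem~4 of \citet{GGHO} the diagonal
structure, the fourth moments of the covariates, and the consistency of least
squares. Condition (ii) cannot be removed. For instance, if each client and
item appears once and $x_{a,t}=x_{b,t}$, the Gaussian likelihood depends on
$\Sigma_a$ and $\Sigma_b$ only through their sum. In their proof, a design
condition enters through the invertibility of a limiting coefficient matrix.
\end{remark}

\begin{remark}\label{rem:psd}
To obtain positive semidefinite estimates, project $\tilde\theta$ onto
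$\{h\in\cT:h\succeq0\}$ in the norm $\ip h{\hat Jh}^{1/2}$. This is a convex
problem in $d$ variables, and Theorem~\ref{thm:mom}(a) also holds for the result.
\end{remark}

\section{Likelihood efficiency for all the parameters}\label{sec.mle}
\subsection{A second step}
Let $\Theta\subset\cT$ be a compact convex set of positive definite values, with
$\theta$ in its interior. Let $(\hat\beta_\ml,\hat\theta_\ml)$ be any maximizer of
the Gaussian likelihood over $\mathbb R^p\times\Theta$.

We run the procedure of Section~\ref{sec.mom} a second time, with a better
working value. To decouple that value from the data, we use Le Cam's device of
discretizing the initial estimate \citep[Section~5.7]{vdV}, with a randomly
shifted grid.
\begin{enumerate}
\item Compute $\tilde\theta$ and $\hat J$ as in Theorem~\ref{thm:mom}. Put
$\eta=\{\min_{|h|=1}\ip h{\hat Jh}\}^{-1/6}$.
\item Draw $\zeta$ uniformly from $[0,1)^d$. In the basis $f_1,\dots,f_d$,
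define the rounding $[h]_k=\eta(\lfloor h_k/\eta+\zeta_k\rfloor-\zeta_k)$.
Let $\vartheta=[\tilde\theta]$ if this lies in $\Theta$, and $\vartheta=\theta_0$
otherwise.
\item With fresh draws, compute \eqref{eq:beta} and \eqref{eq:mom} at
$\vartheta$, using $\delta\le\delta_0$ and $m=\lceil1/\delta\rceil$. Call the
resulting estimates $\hat\beta$ and $\hat\theta$.
\end{enumerate}

\subsection{Connection with maximum likelihood}
\begin{theorem}\label{thm:mle}
The estimate $(\hat\beta,\hat\theta)$ costs $O(N\delta^{-1}\log(1/\delta))$.
\begin{enumerate}
\item[(a)] For every design, under \eqref{eq:moments},
\[
\E\min\Bigl\{1,\ \|\hat\beta-\hat\beta_\ml\|_{\Omega(\theta)}^2
+\|\hat\theta-\hat\theta_\ml\|_{\cI(\theta)}^2\Bigr\}\le K(\delta+\lambda^{-1/3}).
\]
Here $K$ depends only on the dimensions, $L$, $\Theta$, and the distance from
$\theta$ to the boundary of $\Theta$.
\item[(b)] In the Gaussian model, along any sequence of designs with
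$\lambda\to\infty$,
\[
\bigl(\Omega(\theta)^{1/2}(\hat\beta_\ml-\beta),\
\cI(\theta)^{1/2}(\hat\theta_\ml-\theta)\bigr)\Rightarrow\mathcal N(0,I_{p+d}).
\]
The same limit holds for $(\hat\beta,\hat\theta)$ if $\delta\to0$, however slowly.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app.mle}. By Corollary~\ref{cor:iff}, the condition
$\lambda\to\infty$ is necessary. So whenever $\theta$ can be estimated
consistently, the Cram\'er--Rao bound for $(\beta,\theta)$ is attained
asymptotically at cost $O(Ng_N)$, for any prescribed $g_N\to\infty$.

\begin{remark}
The algorithm also supplies standard errors for the Gaussian model. If
$\delta\to0$ and $\lambda\to\infty$, the matrices $W^\tran VW$ and $\hat J$ of the
second run estimate $\Omega(\theta)$ and $\cI(\theta)$ with relative error
$o_P(1)$. This follows from \eqref{eq:angle}, Lemma~\ref{lem:J}(d) and the
convergence of $\vartheta$ to $\theta$.
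\end{remark}

\section{Results for particular designs}\label{sec.results}
\subsection{Explicit variances for sparse designs}
If all the $a_i$, $b_j$ and $\varepsilon_t$ were observed, the Gaussian
information for $\theta$ would be $\cI_*$, where
\[
\|h\|_{\cI_*}^2=\frac R2\|\Sigma_a^{-1/2}h_a\Sigma_a^{-1/2}\|_F^2
+\frac C2\|\Sigma_b^{-1/2}h_b\Sigma_b^{-1/2}\|_F^2+\frac{Nh_e^2}{2\sigma^4}.
\]
We now determine when the ratings alone carry this much information. Put
$s_t=1+|x_{a,t}|^2+|x_{b,t}|^2$ and
\[
\Gamma_{a,i}=\sum_{t:\,i(t)=i}\frac{x_{a,t}x_{a,t}^\tran}{s_t},\qquad
\Gamma_{b,j}=\sum_{t:\,j(t)=j}\frac{x_{b,t}x_{b,t}^\tran}{s_t},
\]
\[
\omega=\frac1R\sum_{i=1}^R\tr(I+\Gamma_{a,i})^{-1}
+\frac1C\sum_{j=1}^C\tr(I+\Gamma_{b,j})^{-1}.
\]

\begin{theorem}\label{thm:sparse}
Consider the Gaussian model with unstructured covariances and a fixed
$\theta\succ0$. Suppose that no client--item pair is observed twice. Then
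\[
(1-K\omega)\,\cI_*\preceq\cI(\theta)\preceq\cI_* .
\]
If $\omega\to0$, then for the maximum likelihood estimate, and for $\hat\theta$
with $\delta\to0$,
\[
\sqrt R(\hat\Sigma_a-\Sigma_a),\qquad\sqrt C(\hat\Sigma_b-\Sigma_b),\qquad
\sqrt N(\hat\sigma^2-\sigma^2)
\]
converge jointly to independent centered normal limits. Their covariances are
those of $a_1a_1^\tran$, $b_1b_1^\tran$ and $\varepsilon_1^2$. Conversely, if the
covariates are uniformly bounded, then $\cI_*^{-1/2}\cI(\theta)\cI_*^{-1/2}\to I$
only if $\omega\to0$.
\end{theorem}

The proof is in Appendix~\ref{app.sparse}. These are the limits that \citet{JWG}
obtained for dense tables. Here there is no restriction on $R/C$, on the
fraction of empty cells, or on connectivity. The condition $\omega\to0$ says that
the Gram matrices above diverge for all but a vanishing fraction of clients and
items.

\begin{remark}
The formula $\Sigma_a/R+\Sigma_b/C$ of \citet{JWG} for the fixed effects does not
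extend this far. Take the intercept-only model on two disjoint complete blocks
of sizes $k\times k^2$ and $k^2\times k$. In each block the GLS estimate is the
block mean, whose variance is of order $1/k$. The pooled estimate thus has
variance of order $1/k$, although $R=C\asymp k^2$.
\end{remark}

\subsection{Comparison with backfitting and variational EM}
The iterative algorithms of \citet{GGHO} do not share these guarantees. Both
examples use the Gaussian model with $x_t=x_{a,t}=x_{b,t}=1$ and $\theta=(1,1,1)$.

\paragraph{Backfitting with clubbing.}
This algorithm minimizes the penalized sum of squares alternately over
$(\beta,a)$ and $(\beta,b)$. Take two disjoint complete $k\times k$ blocks, and
let the error in $b$ be $+1$ on one block and $-1$ on the other. By symmetry,
the error in $\beta$ is zero after each update. Each half sweep multiplies the
error in the random effects by $-k/(k+1)$. Halving it takes order $k$ sweeps,
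which is order $N^{3/2}$ operations.

\paragraph{Variational EM.}
Take $N/4$ disjoint complete $2\times2$ blocks. On a block, $V(h)$ has eigenvalues
$h_e$, $h_e+2h_a$, $h_e+2h_b$ and $h_e+2h_a+2h_b$. Hence $\lambda\asymp N$, and
$\tilde\theta$ is $\sqrt N$-consistent. At a fixed point of variational EM, the
variational means $\mu_{a,i}$ are the BLUPs at the fitted parameters, and
\[
\hat\sigma_a^2=\frac1R\sum_i\mu_{a,i}^2+(\hat\sigma_a^{-2}+2\hat\sigma^{-2})^{-1}.
\]
At the true parameters, the posterior precision of the four effects in a block
has eigenvalues $5,3,3,1$. Each posterior variance is therefore $7/15$, and each
posterior mean has variance $8/15$. If a sequence of fixed points were
consistent, the law of large numbers would give $1=8/15+1/3$, which is false.

\section{Conclusion}
For crossed random effects with random slopes, restricting to linear time costs
nothing in the minimax rate, on any design. For nonsingular parameters with
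diverging information, it costs an arbitrarily small amount of efficiency. The
proofs of Theorems~\ref{thm:gls}--\ref{thm:mle} apply unchanged to any fixed
number of crossed or nested factors.

Some limitations remain. Exact asymptotic equivalence with maximum likelihood
uses a factor $g_N\to\infty$ in the cost, and we do not know whether it can be
removed. The likelihood is maximized over a compact set. At singular $\theta$ we
prove the bound of Theorem~\ref{thm:mom}, but not the faster local rates that may
be possible there. Finally, the constants are not optimized, and we report no
numerical experiments.

\begin{thebibliography}{99}
\bibitem[Anderson(1973)]{And} Anderson, T.~W. (1973). Asymptotically efficient
estimation of covariance matrices with linear structure. \emph{Ann. Statist.}
1, 135--141.
\bibitem[Ekvall and Bottai(2025)]{EB} Ekvall, K.~O. and Bottai, M. (2025).
Uniform inference in linear mixed models. arXiv:2507.19633.
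\bibitem[Gao and Owen(2017)]{GO17} Gao, K. and Owen, A.~B. (2017). Efficient
moment calculations for variance components in large unbalanced crossed random
effects models. \emph{Electron. J. Stat.} 11, 1235--1296.
\bibitem[Gao and Owen(2020)]{GO20} Gao, K. and Owen, A.~B. (2020). Estimation and
inference for very large linear mixed effects models. \emph{Statist. Sinica}
30, 1741--1771.
\bibitem[Ghandwani et~al.(2023)]{GGHO} Ghandwani, D., Ghosh, S., Hastie, T. and
Owen, A.~B. (2023). Scalable solution to crossed random effects model with
random slopes. arXiv:2307.12378.
\bibitem[Ghosh et~al.(2022)]{GHO} Ghosh, S., Hastie, T. and Owen, A.~B. (2022).
Backfitting for large scale crossed random effects regressions.
\emph{Ann. Statist.} 50, 560--583.
\bibitem[Ghosh and Zhong(2021)]{GZ} Ghosh, S. and Zhong, C. (2021). Convergence
rate of a collapsed Gibbs sampler for crossed random effects models.
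arXiv:2109.02849.
\bibitem[Goplerud et~al.(2023)]{GPZ} Goplerud, M., Papaspiliopoulos, O. and
Zanella, G. (2023). Partially factorized variational inference for
high-dimensional mixed models. arXiv:2312.13148.
\bibitem[Jiang(1996)]{J96} Jiang, J. (1996). REML estimation: asymptotic behavior
and related topics. \emph{Ann. Statist.} 24, 255--286.
\bibitem[Jiang et~al.(2024)]{JWG} Jiang, J., Wand, M.~P. and Ghosh, S. (2024).
Precise asymptotics for linear mixed models with crossed random effects.
arXiv:2409.05066.
\bibitem[K\"undig and Sigrist(2025)]{KS} K\"undig, P. and Sigrist, F. (2025).
Scalable Krylov subspace methods for generalized mixed-effects models with
crossed random effects. arXiv:2505.09552.
\bibitem[Leventhal and Lewis(2010)]{LL} Leventhal, D. and Lewis, A.~S. (2010).
Randomized methods for linear constraints: convergence rates and conditioning.
\emph{Math. Oper. Res.} 35, 641--654.
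\bibitem[Lyu et~al.(2024)]{LSW} Lyu, Z., Sisson, S.~A. and Welsh, A.~H. (2024).
Increasing dimension asymptotics for two-way crossed mixed effect models.
arXiv:2401.06446.
\bibitem[McFadden(1989)]{McF} McFadden, D. (1989). A method of simulated moments
for estimation of discrete response models without numerical integration.
\emph{Econometrica} 57, 995--1026.
\bibitem[Pandolfi et~al.(2024)]{PPZ} Pandolfi, A., Papaspiliopoulos, O. and
Zanella, G. (2024). Conjugate gradient methods for high-dimensional GLMMs.
arXiv:2411.04729.
\bibitem[Papaspiliopoulos et~al.(2020)]{PRZ} Papaspiliopoulos, O., Roberts, G.~O.
and Zanella, G. (2020). Scalable inference for crossed random effects models.
\emph{Biometrika} 107, 25--40.
\bibitem[Polyak and Juditsky(1992)]{PJ} Polyak, B.~T. and Juditsky, A.~B. (1992).
Acceleration of stochastic approximation by averaging.
\emph{SIAM J. Control Optim.} 30, 838--855.
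\bibitem[Rao(1971)]{Rao} Rao, C.~R. (1971). Estimation of variance and covariance
components: MINQUE theory. \emph{J. Multivariate Anal.} 1, 257--275.
\bibitem[Shalev-Shwartz and Zhang(2013)]{SZ} Shalev-Shwartz, S. and Zhang, T.
(2013). Stochastic dual coordinate ascent methods for regularized loss
minimization. \emph{J. Mach. Learn. Res.} 14, 567--599.
\bibitem[van der Vaart(1998)]{vdV} van der Vaart, A.~W. (1998).
\emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wu and Sankararaman(2018)]{WS} Wu, Y. and Sankararaman, S. (2018).
A scalable estimator of SNP heritability for biobank-scale data.
\emph{Bioinformatics} 34, i187--i194.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec.proofs}

\subsection{Proof of Lemma~\ref{lem:solver}}\label{app.solver}
Let $r_s=r-Vw_s$. If step $s$ draws the index $t$, put
$\nu_s=V^{1/2}e_t/\sqrt{V_{tt}}$. These are i.i.d.\ unit vectors with
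$\E\nu_s\nu_s^\tran=V/\tr V\succeq I/\tau$. By \eqref{eq:gs},
\[
V^{-1/2}r_s=\Phi_sV^{-1/2}r,\qquad
\Phi_s=(I-\nu_s\nu_s^\tran)\cdots(I-\nu_1\nu_1^\tran),
\]
and $\Phi$ is the average of $\Phi_T,\dots,\Phi_{T+n-1}$. Each factor is an
orthogonal projection, so $\|\Phi\|\le1$. The matrices $\Phi_s$ and
$\Phi_s^\tran$ have the same law. With $\alpha=1-1/\tau$, induction gives
\begin{equation}\label{eq:contract}
\E\Phi_s\Phi_s^\tran=\E\Phi_s^\tran\Phi_s\preceq\alpha^sI,
\qquad\text{and}\qquad\alpha^T\le\delta^2 .
\end{equation}

(a) Let $z_s=\|\Phi_sB\|_F^2/b^2$. The decrement
$z_s-z_{s+1}=|B^\tran\Phi_s^\tran\nu_{s+1}|^2/b^2$ lies in $[0,1]$ and has
conditional mean at least $z_s/\tau$. Since $e^{-x}\le1-x/2$ on $[0,1]$, for
$0\le x\le1$ we have
\[
\E(e^{xz_{s+1}}\mid\Phi_s)\le e^{xz_s}\Bigl(1-\frac{xz_s}{2\tau}\Bigr)
\le\exp\Bigl\{x\Bigl(1-\frac1{2\tau}\Bigr)z_s\Bigr\}.
\]
Iterating gives $\E e^{z_s}\le\exp\{(1-\frac1{2\tau})^sz_0\}\le e^{\delta z_0}$
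for $s\ge T$. Now replace $\Phi_s$ by $\Phi_s^\tran$ and use the convexity of
$A\mapsto\exp(\|A^\tran B\|_F^2/b^2)$.

(b) The expected decrease of $|V^{-1/2}r_s|^2$ at step $s+1$ is
$\E|r_s|^2/\tr V$. Summing and using \eqref{eq:contract},
\[
\sum_{s\ge T}\E|r_s|^2\le(\tr V)\,\delta^2\,r^\tran V^{-1}r .
\]
The vector $r-VMr$ is the average of $r_T,\dots,r_{T+n-1}$, and
$\tr V/n\le\sigma^2$. Convexity gives the claim.

(c) Let $r\sim\mathcal N(0,V)$ be independent of the indices. The matrix in (c) is
then the second moment of $r-VMr$. By \eqref{eq:contract},
$\E r_sr_s^\tran\preceq\alpha^sV$. Hence for $s\ge T$, the second moment of
$w_s-V^{-1}r=-V^{-1}r_s$ is at most $\delta^2V^{-1}\preceq\delta^2I/\sigma^2$.

Given $r$ and the first $s$ indices, $w_{s+1}-w_s$ has mean $r_s/\tr V$. Its
conditional second moment is diagonal, with entries $(r_s)_t^2/(V_{tt}\tr V)$.
So the martingale differences $\xi_s=w_{s+1}-w_s-r_s/\tr V$ satisfy
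$\E\xi_s\xi_s^\tran\preceq\alpha^sI/\tr V$. Their sum over $T\le s<T+n$ has second
moment at most $\delta^2\tau I/\tr V=\delta^2I/\sigma^2$. Finally,
\[
r-VMr=\frac{\tr V}n\Bigl\{(w_{T+n}-V^{-1}r)-(w_T-V^{-1}r)-\sum_{s=T}^{T+n-1}\xi_s\Bigr\}.
\]
By the triangle inequality, $\ell^\tran(r-VMr)$ has $L^2$ norm at most
$3\delta\sigma|\ell|$ for every $\ell$. \qed

\subsection{Proof of Theorem~\ref{thm:gls}}\label{app.gls}
Put $D=X-VW$, $X_*=V^{-1/2}X$, $W_*=V^{1/2}W$ and $\Omega=X_*^\tran X_*$. For
every $c\in\mathbb R^p$,
\begin{equation}\label{eq:resid}
|(X_*-W_*)c|=|V^{-1/2}Dc|\le|Dc|/\sigma .
\end{equation}
Lemma~\ref{lem:solver}(b), applied to the columns of $X\Omega^{-1/2}$, gives
$\E\|D\Omega^{-1/2}\|_F^2\le p\delta^2\sigma^2$ for a single trial. So with
probability at least $1-4p\delta\ge1/2$, we have
$|Dc|\le\frac12\sqrt\delta\,\sigma|X_*c|$ for all $c$. Then
$|W_*c|\ge|X_*c|/2$ by \eqref{eq:resid}, and \eqref{eq:test} holds. The expected
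number of trials is thus at most two, which gives the cost.

For the accepted $W$, \eqref{eq:test} and \eqref{eq:resid} give
\begin{equation}\label{eq:angle}
|(X_*-W_*)c|\le\sqrt\delta\,|W_*c|\qquad\text{for all }c .
\end{equation}
In particular $W_*$ has rank $p$. Let $O_X$ and $O_W$ be orthonormal bases for
the column spaces of $X_*$ and $W_*$. By \eqref{eq:angle}, all singular values of
$O_W^\tran O_X$ are at least $\sqrt{1-\delta}$. Hence $W^\tran X$ is invertible.
Define
\[
Q=X_*(W_*^\tran X_*)^{-1}W_*^\tran=O_X(O_W^\tran O_X)^{-1}O_W^\tran,\qquad
Q_0=O_XO_X^\tran .
\]
Then $QQ^\tran\preceq Q_0/(1-\delta)$ and $QQ_0=Q_0$. Therefore
\begin{equation}\label{eq:Q}
(Q-Q_0)(Q-Q_0)^\tran=QQ^\tran-Q_0\preceq\frac\delta{1-\delta}Q_0,\qquad
\|I-Q\|^2\le(1+7^{-1/2})^2\le2 .
\end{equation}
With $r=Y-X\beta$ and $g=V^{-1/2}r$, we have
\begin{equation}\label{eq:Qg}
X_*(\tilde\beta-\beta)=Qg,\qquad X_*(\hat\beta_\gls-\beta)=Q_0g,\qquad
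V^{-1/2}(Y-X\tilde\beta)=(I-Q)g .
\end{equation}
So far $\vartheta$ has been arbitrary, with GLS computed at $\vartheta$. If
$\vartheta=\theta$, then $\cov(g)=I$, and (a) follows.

For (b), put $\ell=V^{-1}ZG(\theta)c_1$ and $k=c_0-X^\tran\ell$. The error of the
BLUP is $k^\tran(\hat\beta_\gls-\beta)-(c_1^\tran u-\ell^\tran r)$. The second
term is uncorrelated with $r$, so the mean squared error is $m_1+m_2$, where
\[
m_1=k^\tran\Omega^{-1}k,\qquad m_2=\var(c_1^\tran u-\ell^\tran r)\ge\sigma^2|\ell|^2 .
\]
Our predictor differs from the BLUP by
\[
k^\tran(\tilde\beta-\hat\beta_\gls)-\ell^\tran(I-VM')(Y-X\tilde\beta).
\]
Given $W$ and $M'$, this is a linear function of $Y$ that vanishes on the column
space of $X$. It is therefore uncorrelated with both terms of the BLUP error.
Its first term has second moment at most $\delta m_1/(1-\delta)$, by
\eqref{eq:Q}. Since $\cov(Y-X\tilde\beta\mid W)\preceq2V$,
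Lemma~\ref{lem:solver}(c) bounds that of its second term by $18\delta^2m_2$. By
the triangle and Cauchy--Schwarz inequalities, the excess mean squared error is
at most
\[
\Bigl(\frac\delta{1-\delta}+18\delta^2\Bigr)(m_1+m_2)\le4\delta(m_1+m_2).\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm:mom}}\label{app.mom}
Write $V_0=V(\theta_0)$. We use two monotonicity facts:
\begin{equation}\label{eq:mono}
-|h|V_0\preceq V(h)\preceq|h|V_0,\qquad
0\prec\vartheta\preceq\kappa\vartheta'\ \Longrightarrow\
\cI(\vartheta')\preceq\kappa^2\cI(\vartheta).
\end{equation}
The first holds because $\pm h\preceq|h|\theta_0$. The second holds because, for
symmetric $A$, $\tr(APAP')$ is nondecreasing in each of $P,P'\succeq0$.

For later use we allow any $m$, any $\delta\le\delta_0$, and any fixed working
value with $\theta_0/\kappa\preceq\vartheta\preceq\kappa\theta_0$. Constants may
depend on $\kappa$. Let $V=V(\vartheta)$, $\cI=\cI(\vartheta)$ and $J=\cI+I$.
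By \eqref{eq:mono}, $\kappa^{-2}J_0\preceq J\preceq\kappa^2J_0$, and so
\begin{equation}\label{eq:euclid}
|h|\le\min\{1,\kappa\lambda^{-1/2}\}\,\|h\|_J .
\end{equation}
Define
\[
B_h=V^{-1/2}V(h)V^{-1/2},\qquad A_h=(I-\Phi)^\tran B_h(I-\Phi).
\]
Then $\|B_h\|\le\kappa|h|$ and $\|B_h\|_F^2=2\|h\|_{\cI}^2$. Each of these two
norms of $A_h$ is at most four times that of $B_h$. With $g=V^{-1/2}r$,
\[
\ip h{q(r)}=\tfrac12g^\tran A_hg,\qquad\ip h{Hh'}=\tfrac12\tr(A_hB_{h'}),\qquad
\ip h{\cI h'}=\tfrac12\tr(B_hB_{h'}).
\]
We shall often use that if $\E\ip hz^2\le x\|h\|_J^2$ for all $h$, then
$\E\|z\|_{J^{-1}}^2\le dx$.

\begin{lemma}\label{lem:J}
There is a random variable $U\ge1$, determined by $M$ and $\hat H$, whose moment
of each order is bounded by a constant depending only on that order, $d$ and
$\kappa$, such that for all $h\in\cT$:
\begin{enumerate}
\item[(a)] $\|A_h-B_h\|_F\le3\sqrt{2d\delta}\,\|h\|_J+U|h|$;
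\item[(b)] $\|(\hat J-H)h\|_{J^{-1}}\le7U^2|h|$;
\item[(c)] $\|h\|_J^2/(10U^2)\le\ip h{\hat Jh}\le10U^2\|h\|_J^2$, and hence
$\|h\|_J\le10U^2\|\hat Jh\|_{J^{-1}}$;
\item[(d)] $\|(\hat J-\cI)h\|_{J^{-1}}\le KU^2(\sqrt\delta+\lambda^{-1/2})\|h\|_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_1,\dots,h_d$ be orthonormal eigenvectors of $\cI$. By
Lemma~\ref{lem:solver}(a) with $b=\kappa$,
\[
\|\Phi^\tran B_{h_k}\|_F^2\le2\delta\|h_k\|_{\cI}^2+\kappa^2z_k,
\qquad z_k\ge0,\quad\Prob(z_k>x)\le e^{-x}.
\]
Expanding $h$ in this basis and applying Cauchy--Schwarz gives
\[
\|\Phi^\tran B_h\|_F^2\le2d\delta\|h\|_J^2+d\kappa^2|h|^2\max_kz_k .
\]
Since $A_h-B_h=-\Phi^\tran B_h(I-\Phi)-B_h\Phi$, we have
$\|A_h-B_h\|_F\le3\|\Phi^\tran B_h\|_F$. So (a) holds whenever
$U\ge U_1:=3\kappa(d\max_kz_k)^{1/2}$.

Given $M$, the variable $\ip h{(\hat H-H)f_k}$ is a centered Gaussian quadratic
form. Because $V(\theta_0\pm f_k)\preceq2\kappa V$, its variance is at most
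$K\|A_h\|_F^2\le K\|h\|_J^2$. For $l\ge2$, the $L^l$ norm of such a form is at
most $l-1$ times its $L^2$ norm, by Gaussian hypercontractivity. Hence
$U_2=\sum_k\|(\hat H-H)f_k\|_{J^{-1}}$ has bounded moments of all orders, and
$\|(\hat H-H)h\|_{J^{-1}}\le U_2|h|$. Take $U=\max\{1,U_1,U_2\}$. Combining this
bound with (a),
\begin{equation}\label{eq:HI}
|\ip h{(\hat H-\cI)h'}|\le3\sqrt{d\delta}\,\|h\|_J\|h'\|_J
+U\bigl(|h|\,\|h'\|_J+\|h\|_J|h'|\bigr).
\end{equation}
Now $3\sqrt{d\delta}\le1/4$ and $2U|h|\,\|h\|_J\le\|h\|_J^2/4+4U^2|h|^2$.
Therefore
\[
\ip h{\hat Hh}+|h|^2\ge\tfrac12\|h\|_J^2-4U^2|h|^2 .
\]
It follows that $\mu\le2+4U^2\le6U^2$, which gives (b). Since $\mu\ge1$ and
$\ip h{\hat Jh}\ge|h|^2$, the same inequality gives
$(1+4U^2)\ip h{\hat Jh}\ge\|h\|_J^2/2$. This is the lower bound in (c). The upper
bound in (c), and (d), follow from \eqref{eq:HI}, \eqref{eq:euclid} and
$\mu\le6U^2$.
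\end{proof}

\begin{lemma}\label{lem:quad}
Under \eqref{eq:moments}, the vector $g=V^{-1/2}(Y-X\beta)$ has
$\cov(g)\preceq KI$. For every fixed symmetric $A$,
\[
\var(g^\tran Ag)\le K\|A\|_F^2,\qquad
\E(g^\tran Ag)^2\le K\operatorname{rank}(A)^2\|A\|^2 .
\]
\end{lemma}
\begin{proof}
Write $g=\Lambda\xi$, where $\xi=(u,\varepsilon)$ and $\Lambda=V^{-1/2}[Z\ \ I]$.
Since $[Z\ \ I][Z\ \ I]^\tran=V_0$, we have $\|\Lambda\|^2\le\kappa$. The vector
$\xi$ consists of independent centered blocks $\xi_k$ with $\E|\xi_k|^4\le L$
and $\|\cov\xi_k\|\le\sqrt L$. This proves the first claim. Let $A'_{kl}$ be the
blocks of $A'=\Lambda^\tran A\Lambda$. Then
\[
\var(\xi^\tran A'\xi)=\sum_k\var(\xi_k^\tran A'_{kk}\xi_k)
+4\sum_{k<l}\E(\xi_k^\tran A'_{kl}\xi_l)^2\le2L\|A'\|_F^2\le2L\kappa^2\|A\|_F^2 .
\]
The last claim follows from this and
$|\E g^\tran Ag|\le K\operatorname{rank}(A)\|A\|$.
\end{proof}

\paragraph{The upper bound.}
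Let $r=Y-X\beta$ and $\tilde r=Y-X\tilde\beta$. By \eqref{eq:mom},
\begin{equation}\label{eq:decomp}
\hat J(\tilde\theta-\theta)=\{q(r)-H\theta\}+\{q(\tilde r)-q(r)\}
-\{\bar q-H\vartheta\}-(\hat J-H)(\theta-\vartheta).
\end{equation}
Write $\E'$ for expectation given $(M,W,\hat H)$. These variables are
independent of $Y$ and of the draws used in $\bar q$. By \eqref{eq:Qg},
$2\ip h{q(\tilde r)-q(r)}$ is the quadratic form in $g$ with matrix
$(I-Q)^\tran A_h(I-Q)-A_h$. This matrix has rank at most $2p$ and, by
\eqref{eq:Q}, norm at most $K|h|$. Lemma~\ref{lem:quad}, applied to the real
and the simulated data, and \eqref{eq:euclid} now give
\begin{equation}\label{eq:three}
\E'\|q(r)-H\theta\|_{J^{-1}}^2\le K,\quad
\E'\|q(\tilde r)-q(r)\|_{J^{-1}}^2\le\frac K\lambda,\quad
\E'\|\bar q-H\vartheta\|_{J^{-1}}^2\le\frac Km .
\end{equation}
Also $|\theta|\le\sqrt{3L}$. Lemma~\ref{lem:J}(b,c) yields
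$\E'\|\tilde\theta-\theta\|_J^2\le KU^8$, which proves (a). The projection in
Remark~\ref{rem:psd} does not increase the distance to $\theta$ in its own norm.
By Lemma~\ref{lem:J}(c), it multiplies the last bound by at most $100U^4$.

\paragraph{The lower bound.}
Let $\mathcal B$ have radius $\varrho$, and choose $\kappa$ so that
$\theta\succeq\theta_0/\kappa$ on $\mathcal B$. Put
\[
\gamma=\tfrac14\min\{\varrho,1/\kappa\},\qquad h=2\gamma J_0^{-1}c/\sqrt{v(c)}.
\]
Then $|h|\le\|h\|_{J_0}=2\gamma$ and $\ip ch=2\gamma\sqrt{v(c)}$. Let $\theta$ lie
in the concentric ball of radius $\varrho/2$, so that $\theta+h\in\mathcal B$. The
two Kullback--Leibler divergences between $\Prob_\theta$ and $\Prob_{\theta+h}$
sum to
\[
\tfrac12\tr\{V(\theta)^{-1}V(h)V(\theta+h)^{-1}V(h)\}
\le\kappa^2\|h\|_{\cI(\theta_0)}^2\le\tfrac14 .
\]
By Pinsker's inequality, the total variation distance is at most $1/2$. Let
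$\pi(\theta)$ be the probability in the integrand of (b). Any value of $\hat\psi$
is at least $\gamma\sqrt{v(c)}$ away from one of $\ip c\theta$ and
$\ip c{\theta+h}$. Hence $\pi(\theta)+\pi(\theta+h)\ge1/2$. Integrating over the
smaller ball gives $2\int_{\mathcal B}\pi\ge2^{-d-1}\operatorname{vol}\mathcal B$. \qed

\subsection{Proof of Theorem~\ref{thm:mle}}\label{app.mle}
Choose $\kappa$ with $\theta_0/\kappa\preceq\vartheta\preceq\kappa\theta_0$ on
$\Theta$. Then $\tau=O(N)$ uniformly on $\Theta\cup\{\theta_0\}$, which gives the
cost. Part (a) is trivial for $\lambda<2$, so assume $\lambda\ge2$. Then
$\cI(\theta_0)\succeq J_0/2$. For $\vartheta\in\Theta$, both $\cI(\vartheta)$ and
$\cI(\vartheta)+I$ are within constant factors of $J_0$, and $\Omega(\vartheta)$
is within a constant factor of $\Omega_0=\Omega(\theta_0)$. We pass between the
corresponding norms freely. We have
$\vartheta\preceq(1+\kappa|\vartheta-\theta|)\theta$, and the same with $\vartheta$
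and $\theta$ exchanged. So \eqref{eq:mono} gives
\begin{equation}\label{eq:lip}
\|\{\cI(\vartheta)-\cI(\theta)\}h\|_{J_0^{-1}}\le K|\vartheta-\theta|\,\|h\|_{J_0}.
\end{equation}

Let $\hat\beta(\vartheta)$ be the GLS estimate at $\vartheta$. Define
$q_\vartheta(z)\in\cT$ by
\[
\ip h{q_\vartheta(z)}=\tfrac12z^\tran V(\vartheta)^{-1}V(h)V(\vartheta)^{-1}z ,
\]
and with $r=Y-X\beta$ put
\[
S(\vartheta)=q_\vartheta(r)-\cI(\vartheta)\theta,\qquad
\rho(\vartheta)=q_\vartheta(Y-X\hat\beta(\vartheta))-q_\vartheta(r).
\]
Then $\E S(\vartheta)=0$. The gradient of the profile log likelihood is
\begin{equation}\label{eq:grad}
q_\vartheta(Y-X\hat\beta(\vartheta))-\cI(\vartheta)\vartheta
=S(\vartheta)+\rho(\vartheta)-\cI(\vartheta)(\vartheta-\theta).
\end{equation}
We shall show that both estimators are close to
\[
\beta^\circ=\hat\beta(\theta),\qquad\theta^\circ=\theta+\cI(\theta)^{-1}S(\theta).
\]

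\begin{lemma}\label{lem:unif}
There is a function $\Xi\ge1$ of the data with $\E\Xi^2\le K$ such that, for all
$\vartheta\in\Theta$,
\begin{gather*}
\|S(\vartheta)\|_{J_0^{-1}}\le\Xi,\qquad
\|\rho(\vartheta)\|_{J_0^{-1}}\le\Xi\lambda^{-1/2},\\
\|S(\vartheta)-S(\theta)\|_{J_0^{-1}}+\|\hat\beta(\vartheta)-\beta^\circ\|_{\Omega_0}
\le\Xi|\vartheta-\theta| .
\end{gather*}
\end{lemma}
\begin{proof}
Let $O\supset\Theta$ be a bounded open set whose closure consists of positive
definite values. Put $g=V_0^{-1/2}r$ and $\bar V(h)=V_0^{-1/2}V(h)V_0^{-1/2}$.
The matrix $\bar X=V_0^{-1/2}X\Omega_0^{-1/2}$ has orthonormal columns. Set
\[
P=\bar V(\vartheta)^{-1},\qquad\Psi=(\bar X^\tran P\bar X)^{-1}\bar X^\tran P .
\]
The map $\bar V$ is linear with $\|\bar V(h)\|\le|h|$, and the eigenvalues of
$\bar V(\vartheta)$ are bounded above and away from zero on $O$. So $P$, $\Psi$
and their $\vartheta$-derivatives of order at most $d+2$ have operator norm at
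most $K$ on $O$. We apply Lemma~\ref{lem:quad} in three ways.
\begin{itemize}
\item $\Omega_0^{1/2}(\hat\beta(\vartheta)-\beta)=\Psi g$, where $\Psi$ has $p$ rows.
\item $2\ip h{S(\vartheta)}$ is the centered quadratic form in $g$ with matrix
$A=P\bar V(h)P$. This matrix and its derivatives have Frobenius norm at most
$K\|h\|_{J_0}$.
\item $2\ip h{\rho(\vartheta)}$ is the quadratic form with matrix
$(I-\bar X\Psi)^\tran A(I-\bar X\Psi)-A$. This matrix and its derivatives are
sums of boundedly many products containing $\bar X$ or $\bar X^\tran$. They have
rank at most $K$ and norm at most $K|h|\le K\lambda^{-1/2}\|h\|_{J_0}$.
\end{itemize}
Hence
$f(\vartheta)=(\Psi g,\,J_0^{-1/2}S(\vartheta),\,\lambda^{1/2}J_0^{-1/2}\rho(\vartheta))$
satisfies $\E|\partial^\alpha f(\vartheta)|^2\le K$ on $O$ for all multi-indices
with $|\alpha|\le d+2$. Sobolev's inequality gives
\[
\E\sup_\Theta(|f|^2+|\nabla f|^2)
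\le K\sum_{|\alpha|\le d+2}\int_O\E|\partial^\alpha f|^2\le K .
\]
Since $\Theta$ is convex, the lemma follows.
\end{proof}

\paragraph{The maximum likelihood estimate.}
Write $\vartheta=\hat\theta_\ml$. By convexity of $\Theta$, the inner product of
\eqref{eq:grad} with $\theta-\vartheta$ is at most zero. Thus
$\|\vartheta-\theta\|_{\cI(\vartheta)}^2\le\ip{\vartheta-\theta}{S(\vartheta)+\rho(\vartheta)}$.
Lemma~\ref{lem:unif} gives
\[
\|\vartheta-\theta\|_{J_0}\le K\Xi,\qquad|\vartheta-\theta|\le K\Xi\lambda^{-1/2}.
\]
So $\vartheta$ is interior to $\Theta$, except on an event of probability at most
$K/\lambda$. When it is interior, \eqref{eq:grad} vanishes, and
\[
\cI(\vartheta)(\vartheta-\theta^\circ)=S(\vartheta)-S(\theta)+\rho(\vartheta)
+\{\cI(\theta)-\cI(\vartheta)\}\cI(\theta)^{-1}S(\theta).
\]
On that event, Lemma~\ref{lem:unif} and \eqref{eq:lip} bound both
$\|\hat\theta_\ml-\theta^\circ\|_{J_0}$ and
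$\|\hat\beta_\ml-\beta^\circ\|_{\Omega_0}$ by $K\Xi^2\lambda^{-1/2}$. Using
$\min\{1,x^2\}\le x$ for $x\ge0$, we obtain
\begin{equation}\label{eq:mlclose}
\E\min\{1,\|\hat\beta_\ml-\beta^\circ\|_{\Omega_0}^2
+\|\hat\theta_\ml-\theta^\circ\|_{J_0}^2\}\le K\lambda^{-1/2}.
\end{equation}

\paragraph{The second run at a fixed working value.}
Let $(\beta_\vartheta,\theta_\vartheta)$ be the output of the second run at a
nonrandom $\vartheta\in\Theta$. Subtracting $\hat J(\theta^\circ-\theta)$ from
\eqref{eq:decomp} gives
\begin{align*}
\hat J(\theta_\vartheta-\theta^\circ)
={}&\{q(r)-H\theta-S(\vartheta)\}+\{S(\vartheta)-S(\theta)\}
+\{q(\tilde r)-q(r)\}-\{\bar q-H\vartheta\}\\
&-(\hat J-H)(\theta-\vartheta)-\{\hat J-\cI(\theta)\}\cI(\theta)^{-1}S(\theta).
\end{align*}
Put $\Delta=\delta+\lambda^{-1}+|\vartheta-\theta|^2$. Each of the six terms $z$ on
the right satisfies $\E'\|z\|_{J^{-1}}^2\le KU^4\Delta$, for the following reasons.
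\begin{itemize}
\item For the first, $2\ip hz$ is the centered quadratic form with matrix
$A_h-B_h$. Use Lemma~\ref{lem:quad}, Lemma~\ref{lem:J}(a) and \eqref{eq:euclid}.
\item For the second, use Lemma~\ref{lem:unif}.
\item For the third and fourth, use \eqref{eq:three} and $m\ge1/\delta$.
\item For the fifth, use Lemma~\ref{lem:J}(b).
\item For the sixth, use Lemma~\ref{lem:J}(d), \eqref{eq:lip} and
$\|\cI(\theta)^{-1}S(\theta)\|_{J_0}\le K\Xi$.
\end{itemize}
By Lemma~\ref{lem:J}(c), $\E\|\theta_\vartheta-\theta^\circ\|_{J_0}^2\le K\Delta$.
By \eqref{eq:Q}, \eqref{eq:Qg} and Lemma~\ref{lem:quad},
\[
\E\|\beta_\vartheta-\hat\beta(\vartheta)\|_{\Omega_0}^2\le K\,\E\|Q-Q_0\|_F^2\le K\delta .
\]
Together with Lemma~\ref{lem:unif}, these bounds give
\begin{equation}\label{eq:onestep}
\E\bigl\{\|\beta_\vartheta-\beta^\circ\|_{\Omega_0}^2
+\|\theta_\vartheta-\theta^\circ\|_{J_0}^2\bigr\}
\le K(\delta+\lambda^{-1}+|\vartheta-\theta|^2).
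\end{equation}

\paragraph{Rounding.}
The mesh $\eta$ depends only on the design and the random draws of the first
run. Lemma~\ref{lem:J}(c), applied to that run, gives
$\lambda/(10U^2)\le\eta^{-6}\le10U^2\lambda$. Hence $\E\eta^2\le K\lambda^{-1/3}$
and $\E\eta^{-2}\le K\lambda^{1/3}$. The uniform shift separates two numbers at
distance $x$ with probability at most $x/\eta$. By Theorem~\ref{thm:mom}(a),
\[
\Prob([\tilde\theta]\ne[\theta])
\le\sqrt d\,\bigl(\E|\tilde\theta-\theta|^2\ \E\eta^{-2}\bigr)^{1/2}\le K\lambda^{-1/3}.
\]
Moreover, $\E|[\theta]-\theta|^2\le d\,\E\eta^2\le K\lambda^{-1/3}$, so
$\Prob([\theta]\notin\Theta)\le K\lambda^{-1/3}$. Outside these two events, the
second run coincides with a run at $[\theta]$. That value is independent of $Y$
and of the fresh draws, so we may condition on it in \eqref{eq:onestep}. This
yields
\[
\E\min\{1,\|\hat\beta-\beta^\circ\|_{\Omega_0}^2+\|\hat\theta-\theta^\circ\|_{J_0}^2\}
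\le K(\delta+\lambda^{-1/3}).
\]
With \eqref{eq:mlclose}, part (a) follows.

\paragraph{The normal limit.}
By (a) and \eqref{eq:mlclose}, it suffices to treat $(\beta^\circ,\theta^\circ)$.
In the Gaussian model, $g=V(\theta)^{-1/2}r$ is standard normal. A unit linear
combination of the standardized errors of $(\beta^\circ,\theta^\circ)$ has the form
\[
\ell^\tran g+\tfrac12(g^\tran B_hg-\tr B_h),\qquad|\ell|^2+\tfrac12\|B_h\|_F^2=1 ,
\]
with $B_h$ taken at $\vartheta=\theta$. Here $\|h\|_{\cI(\theta)}\le1$, so
$\|B_h\|\le K\lambda^{-1/2}\to0$. Rotate $g$ so that $B_h$ is diagonal, with
entries $\chi_t$. The log moment generating function at a fixed $s$ is
\[
\sum_t\Bigl\{\frac{s^2\ell_t^2}{2(1-s\chi_t)}-\frac{s\chi_t+\log(1-s\chi_t)}2\Bigr\}
=\frac{s^2}2+O(\max_t|\chi_t|).
\]
The Cram\'er--Wold device proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:sparse}}\label{app.sparse}
Write $Y-X\beta=\Lambda\xi$, where $\xi\sim\mathcal N(0,I)$ stacks the vectors
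$\Sigma_a^{-1/2}a_i$, $\Sigma_b^{-1/2}b_j$ and $\varepsilon/\sigma$. Then
$\Pi=\Lambda^\tran V(\theta)^{-1}\Lambda$ is an orthogonal projection of rank $N$,
and $\cov(\xi\mid Y)=I-\Pi$. Also $V(h)=\Lambda D\Lambda^\tran$, where
\[
D=\operatorname{diag}(I_R\otimes\bar h_a,\ I_C\otimes\bar h_b,\ \bar h_eI_N),
\qquad\bar h_a=\Sigma_a^{-1/2}h_a\Sigma_a^{-1/2},
\]
$\bar h_b$ is defined likewise, and $\bar h_e=h_e/\sigma^2$. It follows that
$2\|h\|_{\cI(\theta)}^2=\|\Pi D\Pi\|_F^2$ and $2\|h\|_{\cI_*}^2=\|D\|_F^2$.

Let $m_a,m_b,m_e$ be the traces of the three diagonal blocks of $I-\Pi$.
Splitting $D$ along the ranges of $\Pi$ and $I-\Pi$ gives
\begin{equation}\label{eq:missing}
0\le\|D\|_F^2-\|\Pi D\Pi\|_F^2\le2\tr\{D^2(I-\Pi)\}
\le2\bigl(m_a\|\bar h_a\|_F^2+m_b\|\bar h_b\|_F^2+m_e\bar h_e^2\bigr).
\end{equation}
The ratings of client $i$ involve distinct items. For these ratings, the terms
$x_{b,t}^\tran b_{j(t)}+\varepsilon_t$ are therefore independent, with variances
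at most $Ks_t$. Conditioning on these ratings alone gives
\[
\cov(a_i\mid Y)\preceq
\Bigl(\Sigma_a^{-1}+\sum_{t:\,i(t)=i}
\frac{x_{a,t}x_{a,t}^\tran}{\sigma^2+x_{b,t}^\tran\Sigma_bx_{b,t}}\Bigr)^{-1}
\preceq K(I+\Gamma_{a,i})^{-1}.
\]
Thus $m_a\le K\omega R$, and similarly $m_b\le K\omega C$.

If client $i$ has $N_i$ ratings, then $\tr\Gamma_{a,i}\le N_i$, so
$\tr(I+\Gamma_{a,i})^{-1}\ge1/(2N_i)$. The same holds for items, and Jensen's
inequality gives $\omega\ge(R+C)/(2N)$. Therefore
\[
m_e\le\tr(I-\Pi)=p_aR+p_bC\le K\omega N .
\]
Substituting into \eqref{eq:missing} proves the two information bounds.

Since $N\le RC$, we have $\omega\ge1/(2R)+1/(2C)$. If $\omega\to0$, then
$R,C\to\infty$, and hence $\lambda\to\infty$. Theorem~\ref{thm:mle}(b) then holds
with $\cI_*$ in place of $\cI(\theta)$. The matrix $\cI_*^{-1}$ is the joint
covariance of $R^{-1}\sum_ia_ia_i^\tran$, $C^{-1}\sum_jb_jb_j^\tran$ and
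$N^{-1}\sum_t\varepsilon_t^2$, which gives the stated limits.

For the converse, take $h=(\Sigma_a,0,0)$. Then $D$ is a projection with
$\|D\|_F^2=p_aR$, and $\|\Pi D\Pi\|_F^2\le\tr(D\Pi)=p_aR-m_a$. Equivalence of the
two information matrices thus forces $m_a/R\to0$. For bounded covariates,
\[
\cov(a_i\mid Y)\succeq\cov(a_i\mid Y,b_1,\dots,b_C)
=\Bigl(\Sigma_a^{-1}+\sigma^{-2}\sum_{t:\,i(t)=i}x_{a,t}x_{a,t}^\tran\Bigr)^{-1},
\]
which is at least a constant multiple of $(I+\Gamma_{a,i})^{-1}$. So the first
average in $\omega$ tends to zero. The second is handled in the same way. \qed

\end{document}
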